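\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\lon}{\longrightarrow}
\newcommand{\para}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\Proof}{\par\smallskip\noindent{\bf Proof.}\ }
\newcommand{\stopp}{\hfill$\Box$\par}

\begin{document}

\title{Regular foliations which are not\\ cohomologically K\"ahler}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a regular holomorphic foliation $\F$ of rank two on a projective
fourfold $X$, and an ample line bundle $L$, such that $c_1(L)^2$ restricts to
zero in $H^2(X,K_\F)$. This disproves a conjecture of Druel, Pereira, Pym and
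Touzet. The conjecture turns out to hold in rank $p$ and codimension $q$ if and
only if $p=1$ or $q=1$. In every rank $p\geq 2$ there are counterexamples with
Zariski dense leaves; for these we find all K\"ahler classes of zero leafwise
volume.
\end{abstract}

\section{Introduction}

A K\"ahler class has positive volume on every compact subvariety. The leaves of
a holomorphic foliation $\F$ of rank $p$ are seldom compact, but their volume
still has a cohomological meaning: it is the image of the $p$-th power of the
K\"ahler class in the group $H^p(X,K_\F)$, where $K_\F=\Lambda^pT^*_\F$. Two
rather different geometric conditions force this image to be non-zero,
$$
\fbox{\small$\begin{array}{c}\textsf{Invariant}\\ \textsf{transverse measure}\end{array}$}
\ \Longrightarrow\
\fbox{\small$\begin{array}{c}\textsf{Non-zero}\\ \textsf{leafwise volume}\end{array}$}
\ \Longleftarrow\
\fbox{\small$\begin{array}{c}\textsf{Holomorphic}\\ \textsf{complement to } T_\F\end{array}$}
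$$
The left arrow goes back, for algebraic leaves, to Esteves and Kleiman
\cite{EK}. In its form for closed positive currents it is one of the tools in
the recent proof of Bondal's conjecture for Fano fivefolds \cite{DPPT2}. The
right arrow is \cite[Lemma 3.6]{DPPT1}, and it can be reversed when
$c_1(T_\F)=0$ \cite[Proposition 3.18]{DPPT1}.

\smallskip

Druel, Pereira, Pym and Touzet gave a name to the middle box.

\para{1.1. Definition \cite[Definition 1.3]{DPPT1}.} A foliation $\F$ of rank
$p$ on a compact K\"ahler manifold $X$ is {\em cohomologically K\"ahler}\, if,
for every K\"ahler class $\gamma\in H^1(X,\Omega^1_X)$, the image of $\gamma^p$
under the restriction map
$$
r: H^p(X,\Omega^p_X)\lon H^p(X,K_\F)
$$
is non-zero.

\bigskip

They proved that foliations of codimension one have this property, and
conjectured \cite[Conjecture 3.8]{DPPT1} that {\em every regular foliation on a
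compact K\"ahler manifold is cohomologically K\"ahler}. This would be the first
case of a hard Lefschetz theorem along the leaves; for Riemannian foliations
and smooth leafwise cohomology such a theorem is due to Deninger and Singhof
\cite{DS}. We show that the conjecture is false.

\para{Theorem A.} {\em For every $n\geq 2$ there exist a projective manifold
$X$ of dimension $3n-2$, a regular holomorphic foliation $\F$ of rank $n$ on
$X$ and an ample line bundle $L$ such that
$$
r\big(c_1(L)^n\big)=0\quad\mbox{in}\quad H^n(X,K_\F).
$$
All leaves of $\F$ are Zariski dense.}

\bigskip

The manifold $X$ is a tower of two projective bundles over a compact ball
quotient $S=\Gamma\backslash\B^n$. The foliation comes from a diagram
$$
\B^n\ \longleftarrow\
\widetilde X=\left\{\begin{array}{c}\textsf{a point of the ball,}\\
\textsf{a hyperplane through the point,}\\
\textsf{a pencil containing the hyperplane}\end{array}\right\}
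\ \stackrel{\rho}{\lon}\ \{\textsf{pencils}\}.
$$
A fibre of $\rho$ is an open piece of the blow-up $\Sigma$ of $\PP^n$ along a
$\PP^{n-2}$. In the spirit of Hirzebruch's proportionality principle \cite{Hi},
leafwise volumes on $X$ are proportional to intersection numbers on $\Sigma$.
Positivity does not carry over, because $\cO(-1)$ is negative on $\PP^n$ and
positive on the ball. So a class of zero volume on $\Sigma$ can be ample on $X$.

\smallskip

The fourfold given by $n=2$ has the least possible dimension, and it decides
the conjecture in every rank and codimension.

\para{Theorem B.} {\em Let $p,q\geq 1$. All regular foliations of rank $p$ and
codimension $q$ on compact K\"ahler manifolds are cohomologically K\"ahler if
and only if $p=1$ or $q=1$. For $p,q\geq 2$ there is such a foliation on a
projective manifold, and an ample class $\gamma$, with
$$
r(\gamma^{p-m+1})=0,\qquad m=\lfloor \min(p,q)/2\rfloor .
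$$}

Here, and below, $r$ also denotes the restriction of forms of any degree to the
leaves. Only the negative part of Theorem B is new.

\smallskip

In the examples of Theorem A one can compute the leafwise volume of every
class. Let $\pi:X\to S$ be the projection and $\lambda=c_1(K_S)/(n+1)$.

\para{Theorem C.} {\em The map $r\circ\pi^*:H^j(S,K_S)\to H^j(X,K_\F)$ is an
isomorphism for all $j$. There are classes $h,\sigma$ such that every
$\gamma\in H^1(X,\Omega^1_X)$ has a unique expression
$\gamma=\pi^*\eta+bh+c\sigma$ with $\eta\in H^1(S,\Omega^1_S)$ and $b,c\in\C$,
and
$$
r\big(\pi^*\alpha\cdot\gamma^k\big)=
r\,\pi^*\big(\alpha\cdot\eta^{k-1}\cdot(\eta-kb\lambda)\big)
$$
for all $1\leq k\leq n$ and all $\alpha\in H^j(S,\Omega_S^{n-k})$. If
$\eta=a\lambda$ with $a>b>0$, then $\gamma$ is K\"ahler for all small $c>0$.}

\bigskip

Thus the leafwise volume of $a\pi^*\lambda+bh+c\sigma$ is proportional to
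$a^{n-1}(a-nb)$, and it takes both signs on the K\"ahler cone. The Lefschetz
operators $\gamma^k$ with $2\leq k<n$ degenerate on other walls inside this
cone.

\smallskip

The conjecture is true for regular foliations by curves. Our last result shows
that this case does not survive even very mild singularities.

\para{Theorem D.} {\em There exist a projective threefold $M$, a foliation by
curves $\G$ on $M$ and an ample class on $M$ whose image in $H^1(M,K_\G)$ is
zero, such that near every point of $M$ the foliation is given by the fibres of
a holomorphic map to $\C^2$ which is a submersion outside a smooth curve.}

\bigskip

Two limits of these results should be noted. Our foliations have
$c_1(T_\F)\neq 0$, so they say nothing about the conjecture for numerically
trivial $K_\F$. Also, by Theorem C, a general K\"ahler class on $X$ has non-zero
leafwise volume. We do not know whether every regular foliation on a compact
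K\"ahler manifold admits {\em some}\, K\"ahler class with this property.

\smallskip

Here is the plan.
\begin{itemize}
\item[] {\em Section 2:} we recall the restriction map to the leaves, Bott's
vanishing theorem and the cases in which the conjecture holds.
\item[] {\em Section 3:} we construct the foliations and deduce Theorems A and
B from two identities between Chern classes.
\item[] {\em Section 4:} we describe $X$ as a blow-up, obtain a second proof of
Theorem A by a local calculation, and prove Theorems C and D.
\end{itemize}

\section{Restriction to the leaves}

\para{2.1. Notation.} Let $X$ be a connected compact K\"ahler manifold of
dimension $p+q$. A {\em regular foliation}\, $\F$ of rank $p$ is an involutive
holomorphic subbundle $T_\F\subset T_X$ of rank $p$. We put
$$
N=T_X/T_\F,\qquad \Omega^i_\F=\Lambda^iT^*_\F,\qquad K_\F=\Omega^p_\F .
$$
The restriction $\Omega^\bullet_X\to\Omega^\bullet_\F$ is a surjection of
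sheaves of algebras, and its kernel $I^\bullet$ is the ideal generated by
$N^*\subset\Omega^1_X$. It induces a homomorphism of bigraded rings,
$$
r=r_\F:\ \bigoplus_{i,j}H^j(X,\Omega^i_X)\lon\bigoplus_{i,j}H^j(X,\Omega^i_\F).
$$
Chern classes are viewed as elements of $H^j(X,\Omega^j_X)$. The symbol
$\PP(\mathcal E)$ stands for the bundle of lines in $\mathcal E$. We often use
the same letter for a bundle, or a class, and for its pull-back.

\para{2.2. Basic bundles.} A holomorphic vector bundle on $X$ is called
{\em basic}\, if it has holomorphic local trivializations whose transition
matrices are locally constant along the leaves. The normal bundle $N$ is an
example.

\para{2.2.1. Lemma (Bott \cite{Bott}).} {\em If $\mathcal E$ is basic, then
$c_j(\mathcal E)$ lies in the image of
$H^j(X,\Lambda^jN^*)\to H^j(X,\Omega^j_X)$. In particular,
$r(c_j(\mathcal E))=0$ for $j\geq 1$.}

\Proof The Atiyah class of $\mathcal E$ is represented by the cocycle
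$dg_{ab}\,g_{ab}^{-1}$, where $g_{ab}$ are the transition matrices. This cocycle
takes values in $N^*\otimes\mathrm{End}\,\mathcal E$. The class
$c_j(\mathcal E)$ is obtained from it by applying an invariant polynomial of
degree $j$ \cite{At}. \stopp

\para{2.3. Rank one and codimension one.} The next statement is known (see
\cite{DPPT1} for codimension one; part (i) is Bott's argument). We include a
proof for completeness.

\para{2.3.1. Proposition.} {\em Let $\gamma$ be a K\"ahler class and
$p\geq 1$.
\begin{itemize}
\item[\rm (i)] If $j\geq 1$ and $j(q+1)\leq p+q$, then $r(\gamma^j)\neq 0$. In
particular, $\F$ is cohomologically K\"ahler if $p=1$.
\item[\rm (ii)] If $q=1$, then $r(\gamma^p)\neq 0$.
\end{itemize}}

\Proof (i) If $r(\gamma^j)=0$, then $\gamma^j$ comes from $H^j(X,I^j)$. A
product of $q+1$ local sections of $I^\bullet$ is zero. Hence
$\gamma^{j(q+1)}=0$, which forces $j(q+1)>\dim X$.

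(ii) Suppose that $r(\gamma^p)=0$. The wedge product
$N^*\otimes\Omega^p_X\to K_X$ factors through $N^*\otimes K_\F$. Therefore
\begin{equation}\label{orth}
\tau\cdot\gamma^p=0\quad\mbox{for every $\tau$ in the image of }
H^1(X,N^*)\to H^1(X,\Omega^1_X).
\end{equation}
By Lemma 2.2.1, the class $\nu=c_1(N)$ lies in this image. Thus
$\nu\cdot\gamma^p=0$, and $\nu^2=0$ because $\Lambda^2N^*=0$. The Hodge index
theorem gives $\nu=0$, so $N$ has a flat Hermitian metric. The projection
$T_X\to N$ is a holomorphic $1$-form $\theta$ with values in a flat unitary
bundle, hence it is closed. Its conjugate $\bar\theta$ then defines a Dolbeault
class in $H^1(X,N^*)$, whose image in $H^1(X,\Omega^1_X)$ is
$\pm[\theta\wedge\bar\theta]$. But
$\int_X i\theta\wedge\bar\theta\wedge\gamma^p>0$, contrary to (\ref{orth}).
\stopp

\para{2.4. Products.} Let $\F=\F_1\times\F_2$ be a product foliation on
$X_1\times X_2$, and let $\gamma_i\in H^1(X_i,\Omega^1_{X_i})$. Pull-back from a
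factor commutes with restriction to the leaves. The binomial formula therefore
gives
\begin{equation}\label{prod}
r_{\F_1}(\gamma_1^{j_1+1})=0,\quad r_{\F_2}(\gamma_2^{j_2+1})=0
\quad\Longrightarrow\quad
r_\F\big((\gamma_1+\gamma_2)^{j_1+j_2+1}\big)=0 .
\end{equation}

\section{Pencils of hyperplanes over a ball quotient}

\para{3.1. Ball quotients.} Fix $n\geq 2$. Equip $V=\C^{n+1}$ with the
Hermitian form
$$
\langle v,v\rangle=-|v_0|^2+|v_1|^2+\ldots+|v_n|^2,
$$
and $W=V^*$ with the dual form. The negative lines $x=[1:z]$, $|z|<1$, form the
ball $\B\subset\PP(V)$. Let $\Gamma\subset SU(n,1)$ be a torsion-free cocompact
lattice; such lattices exist for all $n$ \cite{Bo2}. It acts freely and
properly discontinuously on $\B$, and $S=\Gamma\backslash\B$ is a compact
complex manifold.

\smallskip

The representations $V$ and $W$ define flat bundles $\cV$ and $\cW$ on $S$. Let
$\Lambda\subset\cV$ be the tautological line bundle, with fibre $x$ at $x$, and
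put $\lambda=c_1(\Lambda)$. The Euler sequence gives $K_S=\Lambda^{n+1}$. The
form $-\langle\ ,\ \rangle$ is a Hermitian metric on $\Lambda$ with Chern form
$$
-\frac{i}{2\pi}\,\partial\bar\partial\log(1-|z|^2)>0 .
$$
Thus $\Lambda$ is ample and $S$ is projective.

\para{3.2. Hyperplanes through a point.} Put
$$
\widetilde Y=\{(x,[\varphi])\in\B\times\PP(W)\mid\varphi(x)=0\},\qquad
Y=\Gamma\backslash\widetilde Y .
$$
This is a $\PP^{n-1}$-bundle over $S$. The bundle $\cO_{\PP(W)}(1)$ descends to
a line bundle $H$ on $Y$, and we put $h=c_1(H)$. The next lemma is a special
case of the curvature calculation of Griffiths and Schmid \cite{GS}.

\para{3.2.1. Lemma.} {\em The class $h+s\lambda$ on $Y$ is K\"ahler for every
real $s>1$.}

\Proof A linear form vanishing on $x=[1:z]$ can be written as
$\varphi=(-w\cdot z,\,w)$, where $w\in\C^n$ and $w\cdot z=\sum w_jz_j$. For
$w\neq 0$ we have
$$
\langle\varphi,\varphi\rangle=|w|^2-|w\cdot z|^2>0 ,
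$$
which defines an invariant Hermitian metric on $H^{-1}$. So $h+s\lambda$ is
represented by the $SU(n,1)$-invariant closed form
$$
\frac{i}{2\pi}\,\partial\bar\partial
\Big(\log\big(|w|^2-|w\cdot z|^2\big)-s\log\big(1-|z|^2\big)\Big).
$$
The group $SU(n,1)$ is transitive on $\widetilde Y$, so it suffices to check
positivity at one point. In the chart $w_1=1$, at the point $z=0$,
$w_2=\ldots=w_n=0$, the potential equals
$$
(s-1)|z_1|^2+s\sum_{j=2}^n|z_j|^2+\sum_{j=2}^n|w_j|^2
$$
up to terms of order at least three. This Hermitian form is positive for
$s>1$. \stopp

\para{3.2.2. Lemma.} {\em In $H^n(Y,\Omega^n_Y)$ one has
$\lambda^n+\lambda^{n-1}h+\ldots+\lambda h^{n-1}+h^n=0$.}

\Proof Evaluation of $\varphi$ gives a surjection $\cV\to H$. Its kernel
$\mathcal K$ contains $\Lambda$ as a subbundle. Since $\cV$ is flat,
$c(\cV)=1$, and so
$$
c(\mathcal K/\Lambda)=(1+\lambda)^{-1}(1+h)^{-1}.
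$$
The bundle $\mathcal K/\Lambda$ has rank $n-1$. Hence the term of degree $n$ on
the right is zero. \stopp

\para{3.3. The foliation.} Let $G$ be the Grassmannian of $2$-dimensional
subspaces $U\subset W$, that is, of pencils of hyperplanes in $\PP(V)$. It has
dimension $2n-2$. Put
$$
\widetilde X=\{(x,[\varphi],U)\in\widetilde Y\times G\mid\varphi\in U\},\qquad
X=\Gamma\backslash\widetilde X .
$$
Then $X=\PP(\cW/H^{-1})$ is a $\PP^{n-1}$-bundle over $Y$. It is a projective
manifold of dimension $3n-2$. We shall use the projections
$$
\pi:X\to S,\qquad \rho:\widetilde X\to G,\qquad
\beta:X\to P:=\Gamma\backslash(\B\times G).
$$
The tautological bundle of $G$ descends to a rank two bundle $\cU$ on $P$, and
hence on $X$. We put $\sigma=c_1(\cU^*)$. The line bundle $\det\cU^*$ restricts
to $\cO(1)$ on the fibres of $X\to Y$.

\para{3.3.1. Lemma.} {\em The map $\rho$ is a submersion. Its fibres define a
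regular foliation $\F$ of rank $n$ on $X$, and every leaf of $\F$ is Zariski
dense.}

\Proof If we let $x$ run over the whole of $\PP(V)$ in the definition of
$\widetilde X$, we get a smooth variety containing $\widetilde X$ as an open
subset. Its projection to $G$ is $SL(V)$-equivariant and $G$ is homogeneous, so
this projection is a submersion. The group $\Gamma$ permutes the fibres of
$\rho$. Therefore $\ker d\rho$ descends to an involutive subbundle of $T_X$ of
rank $n$.

The fibre $\rho^{-1}(U)$ is the blow-up of $\B$ along its intersection
(possibly empty) with the base locus of the pencil $U$. It is connected and
maps onto $\B$. So $\beta$ maps the corresponding leaf onto the image of
$\B\times\{U\}$ in $P$. This image meets each fibre $G$ of $P\to S$ in an orbit
of $\Gamma$. By Borel's density theorem \cite{Bo1}, $\Gamma$ is Zariski dense
in $SL(V)$, so its orbits are Zariski dense in $G$. The Zariski closure of the
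leaf thus maps onto $P$. As $\dim P=\dim X$, it equals $X$. \stopp

\para{3.3.2. Lemma.} {\em One has $r(\sigma)=0$ and $r(h^2)=0$.}

\Proof On $\widetilde X$ the bundle $\cU$ is the pull-back under $\rho$ of a
$\Gamma$-equivariant bundle on $G$. Local frames pulled back from $G$ have
transition matrices which are functions of $\rho$. So $\cU$ is basic, and
Lemma 2.2.1 gives $r(\sigma)=0$ and $r(c_2(\cU^*))=0$. The inclusion
$H^{-1}\subset\cU$ shows that the Chern roots of $\cU^*$ are $h$ and
$\sigma-h$. Hence $h^2=\sigma h-c_2(\cU^*)$. \stopp

\para{3.4. Proof of Theorem A.} Since $n>1$, the line bundle
$H\otimes\Lambda^n$ is ample on $Y$ by Lemma 3.2.1. The bundle $\det\cU^*$ is
ample on the fibres of $X\to Y$. Therefore
$$
L=(H\otimes\Lambda^n)^{\ell}\otimes\det\cU^*
$$
is ample on $X$ for $\ell\gg 0$. We have $c_1(L)=\ell(h+n\lambda)+\sigma$. As
$r$ is a ring homomorphism, Lemma 3.3.2 gives
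\begin{eqnarray*}
r\big(c_1(L)^n\big)&=&\ell^n\,r\big((n\lambda+h)^n\big)\\
&=&\ell^nn^n\,r\big(\lambda^n+\lambda^{n-1}h\big)\\
&=&\ell^nn^n\,r\big(\lambda^n+\lambda^{n-1}h+\ldots+h^n\big).
\end{eqnarray*}
This is zero by Lemma 3.2.2. The leaves are Zariski dense by Lemma 3.3.1.
\stopp

\para{3.5. Proof of Theorem B.} The cases $p=1$ and $q=1$ are
Proposition 2.3.1. Let $p,q\geq 2$, so that $m\geq 1$. Let $(X,\F,L)$ be the
example of Theorem A with $n=2$; it has rank two and codimension two. On
$$
X^m\times\PP^{p-2m}\times\PP^{q-2m}
$$
take the product of $m$ copies of $\F$, the foliation of $\PP^{p-2m}$ with one
leaf, and the foliation of $\PP^{q-2m}$ by points. It has rank $p$ and
codimension $q$. Let $\gamma$ be the sum of the $m$ classes $c_1(L)$ and of the
two hyperplane classes. It is ample. Apply (\ref{prod}) with $j=1$ for each copy
of $X$, with $j=p-2m$ for the first projective space and with $j=0$ for the
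second. We get $r(\gamma^{p-m+1})=0$, and in particular $r(\gamma^p)=0$. \stopp

\section{The leafwise volume of a blow-up}

We now compute on $X$ in local coordinates. This gives a second proof of
Theorem A, which does not use Lemma 3.2.2, and it applies to all classes at
once.

\para{4.1. Coordinates.} The manifold $P$ is a flat bundle over $S$, and the
images of the slices $\B\times\{U\}$ are the leaves of its {\em horizontal}\,
foliation. Evaluation of linear forms on $x$ is a section of
$\cU^*\otimes\Lambda^{-1}$ over $P$; let $Z$ be its zero locus. In local frames
this section has two components $z_1,z_2$. On a horizontal leaf they are, up to
a unit, two independent affine functions on the ball. So near a point of $Z$
they extend to coordinates $(z_1,\ldots,z_n,t)$ on $P$, where $t$ is a system of
coordinates on $G$. The horizontal leaves are given by $t=\mathrm{const}$.

\smallskip

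The manifold $X\subset\PP(\cU)$ is given by the equation
$\varphi_1z_1+\varphi_2z_2=0$. Thus $\beta:X\to P$ is the blow-up of $Z$. Up to
exchanging $z_1$ and $z_2$, every point of the exceptional divisor $E$ has a
chart $(u,v,z_3,\ldots,z_n,t)$ in which
\begin{equation}\label{chart}
z_1=u,\qquad z_2=uv,\qquad E=\{u=0\},\qquad \F=\{t=\mathrm{const}\}.
\end{equation}
The horizontal leaves are \'etale over $S$. Hence the image of
$\pi^*\Omega^1_S$ in $\Omega^1_\F$ is generated by
\begin{equation}\label{gens}
du,\quad u\,dv,\quad dz_3,\ \ldots,\ dz_n .
\end{equation}
Outside $E$ the map $\pi^*\Omega^1_S\to\Omega^1_\F$ is an isomorphism.

\smallskip

On $X$ the evaluation map factors through $(\cU/H^{-1})\otimes\Lambda\to\cO_X$,
and the zero divisor of the latter map is $E$. So the class $e$ of $E$ is
\begin{equation}\label{e}
e=\sigma-h-\lambda .
\end{equation}

\para{4.1.1. Lemma.} {\em The map $r\circ\pi^*:H^j(S,K_S)\to H^j(X,K_\F)$ is an
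isomorphism for all $j$.}

\Proof By (\ref{gens}), the map $\pi^*K_S\to K_\F$ vanishes exactly on $E$, to
the first order. We get an exact sequence
$$
0\lon\pi^*K_S\lon K_\F\lon\pi^*K_S\otimes\cO_E(E)\lon 0 .
$$
The last sheaf has degree $-1$ on the fibres of the $\PP^1$-bundle $E\to Z$, so
it has no cohomology. Finally, $R\pi_*\cO_X=\cO_S$ because $\pi$ is a tower of
projective bundles. \stopp

\smallskip

In particular $K_\F$ has degree $-1$ on some curves, so $c_1(T_\F)\neq0$.

\para{4.1.2. Lemma.} {\em For every $\xi\in H^j(S,\Omega^{n-1}_S)$ one has
$r(\pi^*\xi\cdot e)=0$. Equivalently,
$r(\pi^*\xi\cdot h)=-r\,\pi^*(\xi\cdot\lambda)$.}

\Proof Consider the pairing
$$
\pi^*\Omega^{n-1}_S\otimes\Omega^1_X\lon K_\F
$$
given by the wedge product followed by restriction to the leaves. A product of
$n-1$ distinct forms from (\ref{gens}) contains $du$ or $u\,dv$. Its product
with $du/u$ is therefore holomorphic. So the pairing extends to
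$$
\pi^*\Omega^{n-1}_S\otimes\Omega^1_X(\log E)\lon K_\F .
$$
Up to a constant, $e$ is represented by the cocycle $d\log(f_a/f_b)$, where the
$f_a$ are local equations of $E$. This cocycle is a coboundary in
$\Omega^1_X(\log E)$, which proves the first claim. The second follows from
(\ref{e}) and $r(\sigma)=0$. \stopp

\para{4.2. Proof of Theorem C.} The first assertion is Lemma 4.1.1. The
expression for $\gamma$ is the projective bundle formula, applied to $X\to Y$
and $Y\to S$. By Lemma 3.3.2,
$$
r(\gamma^k)=r\big(\pi^*\eta^k+kb\,\pi^*\eta^{k-1}\cdot h\big).
$$
Multiply by $r(\pi^*\alpha)$ and apply Lemma 4.1.2 to
$\xi=\alpha\cdot\eta^{k-1}$. This gives the required formula. If $a>b>0$, then
$a\lambda+bh$ is K\"ahler on $Y$ by Lemma 3.2.1. The class $\sigma$ has a
representative which is positive on the fibres of $X\to Y$. Hence
$a\lambda+bh+c\sigma$ is K\"ahler on $X$ for small $c>0$. \stopp

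\smallskip

Taking $k=n$, $\alpha=1$ and $a=nb$, we recover the vanishing in Theorem A.

\para{4.2.1. Example (the fourfold).} For $n=2$ we have $G=\PP(V)$. So
$P=\PP(\cV)$ is a flat $\PP^2$-bundle over the surface $S$, and $X$ is its
blow-up along the section $Z=\PP(\Lambda)$. One can take $\ell=2$ in 3.4, that
is,
$$
c_1(L)=2h+4\lambda+\sigma=3\sigma+2\lambda-2e .
$$
Indeed, $h+\lambda$ is nef by Lemma 3.2.1. The class
$\sigma+\lambda=e+(h+\lambda)+\lambda$ is non-negative on curves not contained
in $E$, and it is zero on $E$ because $\sigma|_Z=-\lambda$. So
$A=2(h+\lambda)+(\sigma+\lambda)$ is nef. It is also $\pi$-ample, so
$A+s\lambda$ is ample for some $s>1$. Then
$c_1(L)=A+\lambda=(1-\frac1s)A+\frac1s(A+s\lambda)$ is ample.

\smallskip

Here the vanishing can be checked by one intersection number. By Lemma 2.2.1,
$\sigma^2$ comes from $H^2(X,\det N^*)$ and $\sigma^3=0$. Hence
$\tau\mapsto\int_X\tau\sigma^2$ factors through $r(\tau)\in H^2(X,K_\F)$. This
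space is a line, and $\int_X\lambda^2\sigma^2=\int_S\lambda^2\neq 0$. So
$r(\tau)=0$ if and only if $\int_X\tau\sigma^2=0$. Now $\beta_*e=0$ and
$\beta_*e^2=-[Z]$, so that
$$
\int_X(3\sigma+2\lambda-2e)^2\,\sigma^2
=4\int_P\lambda^2\sigma^2-4\int_Z\sigma^2
=4\int_S\lambda^2-4\int_S\lambda^2=0 .
$$

\para{4.2.2. Remarks.} (i) The horizontal foliation of $P$ has a holomorphic
complement, so it is cohomologically K\"ahler by \cite[Lemma 3.6]{DPPT1}. Thus
this property can be destroyed by blowing up one submanifold transverse to the
leaves.

\smallskip

(ii) Let $\alpha\neq 0$ be a holomorphic form of degree $n-k$ on $S$, with
$k\geq 2$. Then $r(\pi^*\alpha)\neq 0$. By Theorem C it lies in the kernel of
the Lefschetz operator
$$
r(\gamma)^k:\ H^0(X,\Omega^{n-k}_\F)\lon H^k(X,K_\F)
$$
for the K\"ahler classes with $a=kb$. For $n\geq 3$ this applies to
$1$-forms, which exist for suitable $\Gamma$ by a theorem of Kazhdan \cite{Ka}.

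\para{4.3. Proof of Theorem D.} Let $(X,\F,L)$ be the example of Theorem A with
$n=2$. Replacing $L$ by a power, we may assume that $L$ is very ample and
$H^1(X,K_\F\otimes L)=0$. Let $f$ be a general section of $L$, and $M$ its zero
locus, a smooth threefold. The sections of $L$ generate the rank three bundle
of $1$-jets of $L$ along the leaves. By Bertini's theorem, the zero locus $C$ of
$$
df:\ T_\F|_M\lon L|_M
$$
is a smooth curve or is empty. As $C$ has codimension at least two in $M$, the
kernel $T_\G$ of $df$ is a saturated line subsheaf of $T_M$. It defines a
foliation $\G$ with $K_\G=(K_\F\otimes L)|_M$. Locally $\G$ is given by the
fibres of the restriction of $\rho$ to $M$, and this map is a submersion
outside $C$.

\smallskip

Restriction to the leaves maps the residue sequence of $M$ to the adjunction
sequence,
$$
\begin{array}{ccccccccc}
0&\lon&\Omega^2_X&\lon&\Omega^2_X(\log M)&\lon&\Omega^1_M&\lon&0\\
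&&\downarrow&&\downarrow&&\downarrow&&\\
0&\lon&K_\F&\lon&K_\F\otimes L&\lon&K_\G&\lon&0 .
\end{array}
$$
The right vertical arrow sends $\theta$ to $(df/f)\wedge\theta$ restricted to
$T_\F$; it is the restriction map $r_\G$. The connecting map of the top row is
the Gysin map, which sends $c_1(L)|_M$ to a multiple of $c_1(L)^2$. Since
$r_\F(c_1(L)^2)=0$, the connecting map $H^1(M,K_\G)\to H^2(X,K_\F)$ of the
bottom row kills $r_\G(c_1(L)|_M)$. This map is injective because
$H^1(X,K_\F\otimes L)=0$. Hence $r_\G(c_1(L)|_M)=0$. (By Proposition 2.3.1, $C$
is then non-empty.) \stopp

\end{document}
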